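# Least gradient functions with rough boundary data: generic solvability and sharp Sobolev thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kline proved that the least gradient problem on a metric domain of positive mean curvature is solvable for almost everywhere continuous data. We replace continuity by a much weaker density condition. Under a mild density assumption on the domain, it follows that a generic $L^1$ datum is solvable. For mean-convex domains in $\mathbb R^n$ we determine exactly which Besov spaces $B^s_{p,q}$, with $0<s<1$ and $1\le p<\infty$, consist of solvable data. In particular, every datum in $W^{s,p}(\partial\Omega)$ is solvable if and only if $sp\ge 2/3$ for $n=2$, and $sp\ge1$ for $n\ge3$. The best previous sufficient condition, due to Meyer, was $sp\ge2$.

## 1. Introduction

Let $\Omega$ be a bounded domain and $f\in L^1(\partial\Omega)$. A *solution* for $f$ is a minimizer of $\|Du\|(\Omega)$ among all $u\in BV(\Omega)$ with trace $Tu=f$ a.e. We call $f$ *solvable* if it has a solution.

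Our *standing assumptions* in the metric setting are those of Kline [K]:

- $X$ is a complete metric space with a doubling measure $\mu$ supporting a $(1,1)$-Poincaré inequality.
- $\Omega\subset X$ is a bounded domain with $\mu(X\setminus\Omega)>0$, and $\partial\Omega$ has positive mean curvature in the sense of [LMSS, K]; see (F4) below.
- The restriction $\sigma$ of the codimension one Hausdorff measure $\mathcal H$ to $\partial\Omega$ is finite, doubling and lower codimension one Ahlfors regular.

Here $Tu(x)=a$ means that the mean of $|u-a|$ over $B(x,r)\cap\Omega$ tends to $0$ as $r\to0$.

### Previous results

Continuous data are solvable by Sternberg–Williams–Ziemer [SWZ] in mean-convex Euclidean domains, and by Lahti–Malý–Shanmugalingam–Speight [LMSS] in metric spaces. Górny [G2] treated a.e. continuous data on strictly convex domains. Kline [K, Theorems 1.1–1.3] proved that a.e. continuous data are solvable under the standing assumptions. He also obtained a least solution when $f$ is a monotone a.e. limit of continuous functions from both sides. I know of no larger class in the metric setting.

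In Euclidean space, Górny [G1] treated planar $BV$ data. The strongest result I know is due to Meyer [Me]: if $\partial\Omega$ is $C^2$ with positive mean curvature, then all data in $BV(\partial\Omega)$, and all data in $W^{s,p}(\partial\Omega)$ with $sp\ge2$, are solvable.

Unsolvable data were constructed by Spradlin–Tamasan [ST] on the disc and by Dos Santos [DS] on planar $C^2$ domains. Meyer leaves the optimality of his condition open. He remarks that the construction of [ST] seems limited to $W^{s,1}$ with $s<2/3$.

### New results

Given $\omega:(0,1)\to(0,\infty)$, call $f$ *$\omega$-continuous at $x$* if for every $\varepsilon>0$ there are arbitrarily small $r$ with
$$\sigma\big(\{y\in B(x,r)\cap\partial\Omega:|f(y)-f(x)|>\varepsilon\}\big)\le\omega(r).$$
Continuity at $x$ implies this for every $\omega$. Let $Z$ be the set of $x\in\partial\Omega$ at which $\Omega$ has lower $\mu$-density zero. It is empty for Lipschitz domains and for uniform domains.

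**Theorem A.** *Under the standing assumptions there is a positive function $\omega$, depending only on the space and on $\Omega$, with the following properties.*

1. *Suppose $f\in L^1(\partial\Omega)$ is $\omega$-continuous at a.e. point of $\partial\Omega$ and continuous at a.e. point of $Z$. Then $f$ is solvable. It has a least and a greatest solution, and these depend monotonically on $f$.*
2. *If $\sigma(Z)=0$, these data contain a dense $G_\delta$ subset of $L^1(\partial\Omega)$. In particular, every $L^1$ function is the sum of two solvable data.*

Part 1 contains Kline's existence and minimality results, with no extra hypothesis. The gain is large: if $\partial\Omega$ has no isolated points, the a.e. continuous data form a meagre set. Indeed, each lies in one of the closed nowhere dense sets $\{f:|f|\le k\text{ a.e. on }B\}$, with $k\in\mathbb N$ and $B$ in a countable base. Part 2 also sharpens Kline's observation that the solvable data do not form a vector space.

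Now let $\Omega\subset\mathbb R^n$, let $d=n-1\ge 1$, and let $\sigma$ be surface measure. Put
$$I_p(f,\ell)=\ell^{-d}\iint_{|z-z'|<\ell}|f(z)-f(z')|^p\,d\sigma(z)\,d\sigma(z').$$
For $0<s<1$, the Besov space $B^s_{p,q}(\partial\Omega)$ consists of the $f\in L^p$ for which the sequence $\big(2^{js}I_p(f,2^{-j})^{1/p}\big)_{j\ge0}$ is $q$-summable (bounded if $q=\infty$). Recall that $W^{s,p}=B^s_{p,p}$.

**Theorem B.** *Let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain whose mean curvature is positive a.e. Let $0<s<1$, $1\le p<\infty$ and $1\le q\le\infty$. Every $f\in B^s_{p,q}(\partial\Omega)$ is solvable if and only if the following condition holds.*

| Dimension | Condition |
|---|---|
| $n=2$ | $sp>2/3$, or $sp=2/3$ and $q<\infty$ |
| $n=3$ | $sp\ge1$ |
| $n\ge4$ | $sp>1$, or $sp=1$ and $q<\infty$ |

*A single bounded unsolvable function belongs to all the remaining spaces.*

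Thus all $H^{1/2}$ data are solvable in every dimension, and all $H^{1/3}$ data are solvable in the plane. The traces of $W^{1,p}(\Omega)$ are all solvable exactly when $p\ge5/3$ for $n=2$, and $p\ge2$ for $n\ge3$.

Theorem B settles Meyer's optimality question on this scale for the least gradient problem. His paper also treats other integrands and systems, which are not considered here.

The function $\omega$ in Theorem A comes from compactness. In the setting of Theorem B, Proposition 4 gives solvability for any $\omega(r)=o(r^{n+1})$.

**Notation.** We write $\wedge,\vee$ for minimum and maximum. For $a<b$, set
$$\theta_{a,b}(t)=0\vee\Big(\frac{t-a}{b-a}\wedge1\Big).$$

## 2. Proof of Theorem A

Let $\mathcal A(f)$ be the set of $u\in BV(\Omega)$ such that
$$\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)\cap\Omega}|u-f(x)|\,d\mu=0\quad\text{for $\sigma$-a.e. }x.$$
At a given point, this condition follows from $Tu(x)=f(x)$, and is equivalent to it if $x\notin Z$.

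We use the standard $BV$ theory of [Mi, A]: lower semicontinuity, compactness, the coarea formula, the relative isoperimetric inequality, the bound $P(W,\cdot)\le C\mathcal H|_{\partial W}$ for sets of finite perimeter, and
$$\|D(u\wedge v)\|(\Omega)+\|D(u\vee v)\|(\Omega)\le\|Du\|(\Omega)+\|Dv\|(\Omega).\tag{2.1}$$
We also use the following published results.

**(F1)** For $f\in L^1(\partial\Omega)$ there is $Ef\in\mathcal A(f)$ with $\|Ef\|_{BV(\Omega)}\le C\|f\|_1$. See [MSS] and [K, Proposition 4.1].

**(F2)** If $w\in\mathcal A(0)$, its zero extension lies in $BV(X)$ and $\|Dw\|(X\setminus\Omega)=0$ [LS, Theorem 6.1]. Consequently $\|w\|_1\le C\|Dw\|(\Omega)$; see the proof of [K, Lemma 5.4].

**(F3)** There is $\gamma\in(0,1/2]$ such that a set of finite perimeter has lower density at least $\gamma$ at $\mathcal H$-a.e. point where its upper density is positive [A, Theorem 5.4]. If $w\in BV(X)$, then at $\mathcal H$-a.e. point where $w$ has approximate limit $0$, the means of $|w|$ over small balls tend to $0$ [KKST, Theorem 3.5].

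**(F4)** A *weak solution set* for a ball $B$ is a set whose characteristic function minimizes $\|Dv\|(\overline\Omega)$ among $v\in BV(X)$ equal to $\chi_B$ outside $\Omega$. Each $x\in\partial\Omega$ is the centre of arbitrarily small balls $B$ with $P(B,X)<\infty$ and $\sigma(\partial B)=0$. Positive mean curvature says that, for such small $B$, some ball about $x$ is contained, up to a null set, in every weak solution set. Weak solution sets for these balls exist and have trace $\chi_B$ a.e. See [LMSS, Propositions 3.7 and 4.8] and [K, §2.3].

Define
$$m(f)=\inf_{u\in\mathcal A(f)}\|Du\|(\Omega).$$
By (F1), $m$ is a continuous seminorm on $L^1(\partial\Omega)$. Let $\mathcal G(f)$ be the set of $L^1(\Omega)$-limits of minimizing sequences for $m(f)$. Then $\mathcal G(-f)=-\mathcal G(f)$, and $\|Du\|(\Omega)\le m(f)$ for $u\in\mathcal G(f)$.

**Lemma 1.**

(a) *$\mathcal G(f)\ne\emptyset$. If $f_j\to f$ in $L^1$ and $u_j\in\mathcal G(f_j)$, then a subsequence of $(u_j)$ converges in $L^1(\Omega)$ to an element of $\mathcal G(f)$.*

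(b) *If $f\le g$, $u\in\mathcal G(f)$ and $v\in\mathcal G(g)$, then $u\wedge v\in\mathcal G(f)$ and $u\vee v\in\mathcal G(g)$.*

(c) *If $u\in\mathcal G(f)$, then $\theta_{a,b}(u)\in\mathcal G(\theta_{a,b}(f))$.*

*Proof.* (a) If $(u_k)$ is minimizing, the zero extensions of $u_k-Ef$ are bounded in $BV(X)$ by (F2). So a subsequence converges in $L^1$.

For the second claim, choose $v_j\in\mathcal A(f_j)$ with $\|v_j-u_j\|_1<1/j$ and $\|Dv_j\|(\Omega)<m(f_j)+1/j$. Then $v_j+E(f-f_j)$ is a minimizing sequence for $f$, and its $L^1$ distance from $u_j$ tends to zero.

(b) We argue as in [K, Lemma 4.4]. Take minimizing sequences $u_k\to u$ and $v_k\to v$. Then $u_k\wedge v_k\in\mathcal A(f)$ and $u_k\vee v_k\in\mathcal A(g)$. By (2.1), their energies sum to at most $m(f)+m(g)+o(1)$, so both sequences are minimizing.

(c) Put $\vartheta=(b-a)\theta_{a,b}$, and let $u_k\to u$ be minimizing. By the coarea formula,
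$$\begin{aligned}\|D\vartheta(u_k)\|(\Omega)&=\|Du_k\|(\Omega)-\|D(u_k-\vartheta(u_k))\|(\Omega)\\&\le m(f)-m(f-\vartheta(f))+o(1)\le m(\vartheta(f))+o(1).\end{aligned}$$
Since $\vartheta(u_k)\in\mathcal A(\vartheta(f))$, the claim follows. ∎

**Lemma 2.** *If $u\in\mathcal G(f)$ and $f$ is continuous at $x$, then $Tu(x)=f(x)$.*

*Proof.* By symmetry it suffices to show that if $f\ge b$ near $x$, then $u\ge b$ a.e. near $x$.

Take $B$ as in (F4) with $f\ge b$ on $B\cap\partial\Omega$, and let $W$ be a weak solution set for $B$. Put $\theta=\theta_{b-1,b}$, so that $\theta(f)\ge\chi_B$. By Lemma 1 there is $v\in\mathcal G(\chi_B)$ with $v\le\theta(u)$.

Take a minimizing sequence $v_k\to v$ and extend all these functions by $\chi_B$ outside $\Omega$. Since $\sigma(\partial B)=0$, we have $v_k-\chi_B\in\mathcal A(0)$ and $P(B,\partial\Omega)=0$. Hence (F2) gives
$$\|Dv_k\|(X)=\|Dv_k\|(\Omega)+P(B,X\setminus\overline\Omega).$$
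By lower semicontinuity and the coarea formula,
$$\int_0^1P(\{v>t\},\overline\Omega)\,dt\le\|Dv\|(\overline\Omega)\le m(\chi_B)\le P(W,\overline\Omega).$$
The last inequality holds because $\chi_W$ has trace $\chi_B$. So $\{v>t\}$ is a weak solution set for a.e. $t\in(0,1)$. By (F4), $v\ge1$ a.e. near $x$, and hence $u\ge b$ there. ∎

For $x\in\partial\Omega$, let $u^*(x)$ be the infimum of those $t$ for which $\{y\in\Omega:u(y)>t\}$ has $\mu$-density zero at $x$. The next lemma shows that losing the boundary values forces a loss of energy in the limit. Its proof uses the classical boxing argument.

**Lemma 3.** *There is $C_0$ such that, for all $f\in L^1(\partial\Omega)$ and $u\in\mathcal G(f)$,*
$$\int_{\partial\Omega}(u^*-f)_+\,d\sigma\le C_0\big(m(f)-\|Du\|(\Omega)\big).\tag{2.2}$$
*If $u^*\le f$ and $(-u)^*\le-f$ a.e., then $u\in\mathcal A(f)$.*

*Proof.* Let $u_k\to u$ be minimizing. Let $w_k,w\in BV(X)$ be the zero extensions of $u_k-Ef$ and $u-Ef$. Under the hypothesis of the second claim, $w$ has approximate limit $0$ at a.e. boundary point. Then (F3) gives $w\in\mathcal A(0)$, which proves that claim.

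To prove (2.2), put $U_\rho=\{\operatorname{dist}(\cdot,\partial\Omega)<\rho\}$. For a.e. $t>0$, the set $W=\{w>t\}$ has finite perimeter and $W_k=\{w_k>t\}$ converges to $W$ in measure. Fix such a $t$ and set
$$S_r=\{x\in\partial\Omega:\mu(W\cap B(x,s))\ge\tfrac\gamma2\mu(B(x,s))\text{ for all }0<s\le r\}.$$
At a.e. point of $\{u^*-f>t\}$, the set $W$ has positive upper density. By (F3), almost all these points lie in $\bigcup_{r>0}S_r$.

Fix $r$. For all large $k$, the set $W_k$ occupies a fraction greater than $\gamma/4$ of $B(x,r)$, simultaneously for all $x\in S_r$. On the other hand, $W_k$ has density zero at a.e. boundary point.

By repeatedly halving the radius, we therefore find, for a.e. $x\in S_r$, a radius $s\le r$ at which this fraction lies in $[\gamma/(4C_D),\gamma/4]$. Here $C_D$ is the doubling constant. The relative isoperimetric inequality gives
$$\mu(B(x,s))/s\le C\,P(W_k,B(x,\lambda s))$$
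with a fixed dilation constant $\lambda$. The $5r$-covering lemma now yields
$$\mathcal H_{6\lambda r}(S_r)\le C\,P(W_k,U_{\lambda r}),$$
where $\mathcal H_\delta$ denotes the Hausdorff premeasure at scale $\delta$.

The sets $S_r$ increase as $r$ decreases. Letting first $k\to\infty$ and then $r\to0$, we obtain, for every $\rho>0$,
$$\sigma(\{u^*-f>t\})\le C\liminf_k P(\{w_k>t\},U_\rho).$$
Integrate in $t$. Fatou's lemma, the coarea formula, (F2) and lower semicontinuity give
$$\begin{aligned}\int(u^*-f)_+\,d\sigma&\le C\liminf_k\|Dw_k\|(U_\rho)\\&\le C\big(m(f)-\|Du\|(\Omega\setminus\overline{U_\rho})+\|DEf\|(\Omega\cap U_\rho)\big).\end{aligned}$$
Let $\rho\to0$. ∎

*Proof of Theorem A.* Define
$$\Delta(f)=\sup_{u\in\mathcal G(f)}\big(m(f)-\|Du\|(\Omega)\big)\ge0.$$
By Lemma 1(a), continuity of $m$ and lower semicontinuity of the variation, $\Delta$ is upper semicontinuous on $L^1(\partial\Omega)$. By Lemma 2, it vanishes on $C(\partial\Omega)$.

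**Choice of $\omega$.** For each $j\ge1$, cover $\partial\Omega$ by a finite family $\mathcal B_j$ of balls of radius $2^{-j}$ centred on $\partial\Omega$. For $B\in\mathcal B_j$, choose a continuous $g_B:\partial\Omega\to[0,1]$ equal to $0$ on $B$ and to $1$ outside $2B$. There is $\omega_j>0$ such that, for all $B\in\mathcal B_j$,
$$\|g-g_B\|_1\le\omega_j\quad\Longrightarrow\quad\omega_j+C_0\Delta(g)\le\tfrac12\sigma(B).\tag{2.3}$$
Set $\omega(r)=\omega_j$ for $3\cdot2^{-j}\le r<6\cdot2^{-j}$.

**Part 1.** Let $u\in\mathcal G(f)$. Suppose that $A=\{f<a\}\cap\{u^*>b\}$ has positive measure for some $a<b$. Since $\sigma$ is doubling, we can choose a density point $x\in A$ at which $f$ is $\omega$-continuous. There are arbitrarily small $r$ with
$$\sigma(\{f>a\}\cap B(x,r))\le\omega(r).$$
For such an $r$ and the corresponding $j$, choose $B\in\mathcal B_j$ containing $x$. Then $2B\subset B(x,r)\subset7B$.

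The function $g=g_B\vee\theta_{a,b}(f)$ differs from $g_B$ only on $2B\cap\{f>a\}$, so $\|g-g_B\|_1\le\omega_j$. By Lemma 1 there is $v\in\mathcal G(g)$ with $v\ge\theta_{a,b}(u)$. In particular, $v^*\ge1$ on $A$. By (2.2) and (2.3),
$$\sigma(A\cap B)\le\int_Bg\,d\sigma+\int(v^*-g)_+\,d\sigma\le\tfrac12\sigma(B).$$
By doubling, $\sigma(B(x,r)\setminus A)\ge c\,\sigma(B(x,r))$. This contradicts the choice of $x$.

Hence $u^*\le f$ a.e., and likewise $(-u)^*\le-f$ a.e. By Lemma 3, $u\in\mathcal A(f)$. So $Tu=f$ a.e. outside $Z$, and Lemma 2 gives the same on $Z$.

Thus every element of $\mathcal G(f)$ is a solution, of energy $m(f)$. Conversely, every solution then has energy $m(f)$ and so lies in $\mathcal G(f)$.

By Lemma 1, $\mathcal G(f)$ is compact in $L^1$ and closed under $\wedge$ and $\vee$. The elements minimizing and maximizing $\int_\Omega u\,d\mu$ are therefore its least and greatest elements. Monotonicity follows from Lemma 1(b).

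**Part 2.** For $g\in C(\partial\Omega)$ and $k\ge1$, choose $r_{g,k}<1/k$ such that $g$ oscillates by at most $1/k$ on balls of that radius. The set
$$O_k=\bigcup_{g\in C(\partial\Omega)}\big\{f:\|f-g\|_1<k^{-1}\min(\omega(r_{g,k}),2^{-k})\big\}$$
is open and dense in $L^1$.

Let $f\in O=\bigcap_kO_k$, with corresponding functions $g_k$ and radii $r_k$. The set $N_k=\{|f-g_k|>1/k\}$ has measure at most $\min(\omega(r_k),2^{-k})$. By Borel–Cantelli, a.e. $x$ lies outside $N_k$ for all large $k$. For these $x$ and $k$,
$$\{y\in B(x,r_k)\cap\partial\Omega:|f(y)-f(x)|>3/k\}\subset N_k.$$
So $f$ is $\omega$-continuous a.e. Finally, for any $f\in L^1$, Baire's theorem gives $O\cap(f-O)\ne\emptyset$. ∎

## 3. A pointwise criterion in $\mathbb R^n$

From now on, $\Omega$ is as in Theorem B. Write $\Sigma(x,r)=B(x,r)\cap\partial\Omega$. The relaxed functional
$$\mathcal F_f(u)=\|Du\|(\Omega)+\int_{\partial\Omega}|Tu-f|\,d\sigma$$
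has a minimizer in $BV(\Omega)$ for every $f\in L^1(\partial\Omega)$; see [MRS]. A minimizer with trace $f$ is a solution.

Call a measurable set $S\subset\partial\Omega$ *thin at $x$* if, along some sequence $r\to0$, there are Lipschitz functions $\zeta_r:\partial\Omega\to[0,1]$ with
$$\int_{\Sigma(x,r)}\big(\zeta_r+r^2|\nabla\zeta_r|^2\big)\,d\sigma=o(r^d),\qquad\sigma\big(S\cap\Sigma(x,r)\cap\{\zeta_r<1\}\big)=o(r^{d+2}).\tag{3.1}$$
In words, $S$ splits into a part of small $H^1$-capacity and a part of very small measure.

**Proposition 4.** *Let $f\in L^1(\partial\Omega)$. Suppose that for a.e. $x$ and every $\varepsilon>0$, the set $\{|f-f(x)|>\varepsilon\}$ is thin at $x$. Then every minimizer $u$ of $\mathcal F_f$ has trace $f$.*

*Proof.* Suppose not. After changing signs if necessary, $A=\{Tu<a\}\cap\{f>b\}$ has positive measure for some $a<b$.

With $\vartheta=(b-a)\theta_{a,b}$, the coarea formula gives
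$$\mathcal F_f(u)=\mathcal F_{\vartheta(f)}(\vartheta(u))+\mathcal F_{f-\vartheta(f)}(u-\vartheta(u)).$$
Since $\mathcal F_f(u)$ is subadditive in the pair $(f,u)$, the function $v=\theta_{a,b}(u)$ minimizes $\mathcal F_g$, where $g=\theta_{a,b}(f)$. Note that $Tv=0$ on $A$, and $g=1$ outside $S=\{f<b\}$.

Choose a density point $x$ of $A$ at which $S$ is thin, the normal is differentiable, and the mean curvature is positive. Use coordinates $(y,t)\in\mathbb R^d\times\mathbb R$ centred at $x$ in which $\Omega$ is locally $\{t>\psi(y)\}$, with
$$\psi(0)=0,\qquad\nabla\psi(y)=\nabla^2\psi(0)y+o(|y|),\qquad H:=\operatorname{tr}\nabla^2\psi(0)>0.$$
Let $r$ be small, and let $0\le h\le r^2$ be Lipschitz and supported in $\{|y|\le r/2\}$. Put
$$D=\{\psi(y)<t<\psi(y)+h(y)\},\qquad w=v\wedge\chi_D.$$
The trace of $\chi_D$ is $\chi_\Gamma$, where $\Gamma\subset\Sigma(x,r)$ is the graph of $\psi$ over $\{h>0\}$.

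By (2.1) and $\mathcal F_g(v)\le\mathcal F_g(v\vee\chi_D)$, we have $\mathcal F_g(w)\le\mathcal F_g(\chi_D)$. Subtracting $\int g\,d\sigma$ gives
$$\|Dw\|(\Omega)-\int Tw\,d\sigma\le P(D,\Omega)-\sigma(\Gamma)+2\sigma(\Gamma\cap S).\tag{3.2}$$

Let $N$ be the inner unit normal. The divergence theorem for the constant field $e_n$ gives $\|Dw\|(\Omega)\ge\int Tw\,N_n\,d\sigma$. On $\Gamma$ we have $1-N_n\le Cr^2$, and $0\le Tw\le\chi_{\Gamma\setminus A}$. So the left side of (3.2) is at least
$$-Cr^2\sigma(\Sigma(x,r)\setminus A)=-o(r^{d+2}).$$

The Hessian of $\xi\mapsto\sqrt{1+|\xi|^2}$ is at most the identity. Hence
$$\begin{aligned}P(D,\Omega)-\sigma(\Gamma)&\le\int\frac{\nabla\psi\cdot\nabla h}{\sqrt{1+|\nabla\psi|^2}}+\frac12\int|\nabla h|^2\\&\le-H\int h+o(r)\int|\nabla h|+\frac12\int|\nabla h|^2.\end{aligned}$$
By Young's inequality we conclude that, uniformly in $h$,
$$H\int h\le\int|\nabla h|^2+2\sigma(\Gamma\cap S)+o(r^{d+2}).\tag{3.3}$$

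Fix $\eta\in C_c^\infty(\{|y|<1/2\})$ with $0\le\eta\le1$ and $H\int\eta>\int|\nabla\eta|^2$. A small multiple of any nonnegative bump function will do. Take
$$h(y)=r^2\eta(y/r)\big(1-\zeta_r(y,\psi(y))\big).$$
By (3.1), we have $\sigma(\Gamma\cap S)=o(r^{d+2})$ and
$$\int h=r^{d+2}\Big(\int\eta+o(1)\Big),\qquad\int|\nabla h|^2\le r^{d+2}\Big(\int|\nabla\eta|^2+o(1)\Big).$$
This contradicts (3.3). ∎

## 4. Sufficiency in Theorem B

Put $\alpha=2/3$ if $d=1$, and $\alpha=1$ if $d\ge2$. A *dyadic number* is an integer power of $2$. In this section $r,\ell\le1$ are dyadic.

If $f\in B^s_{p,q}$, then $I_p(f,\ell)=O(\ell^{sp})$, with $o$ in place of $O$ when $q<\infty$. Sufficiency therefore follows from the next result.

**Proposition 5.** *Let $f\in L^p(\partial\Omega)$, $1\le p<\infty$. Suppose that $I_p(f,\ell)=o(\ell^\alpha)$ if $d\ne2$, or that $I_p(f,\ell)=O(\ell)$ if $d=2$. Then $f$ satisfies the hypothesis of Proposition 4.*

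*Proof.* We adapt the usual chaining argument for Hausdorff content (compare [HK]), with weights concentrated at a scale $\tau\ll r$. Set
$$\tau=\begin{cases}r^3,&d=1,\\ \delta r^2,\ \text{ where }\delta=(\log(1/r))^{-1/2},&d=2,\\ r^2,&d\ge3,\end{cases}\qquad\kappa_\ell=\min(\ell/\tau,\tau/\ell)^{1/6}.$$
Any fixed positive power of $\kappa_\ell$ is summable over dyadic $\ell$, uniformly in $\tau$. Define
$$e_\ell(z)=\ell^{-d}\int_{\Sigma(z,2\ell)}|f(z)-f(z')|^p\,d\sigma(z'),\qquad V_r(x)=r^{-d}\sum_{\ell\le r}\kappa_\ell\,\ell^{-\alpha}\int_{\Sigma(x,2r)}e_\ell\,d\sigma.$$
By Fubini's theorem,
$$\int V_r\,d\sigma\le C\sup_{\ell\le2r}\ell^{-\alpha}I_p(f,\ell).$$
By Fatou's lemma, for a.e. $x$ there is a sequence $r\to0$ along which $V:=V_r(x)$ tends to zero if $d\ne2$, and stays bounded if $d=2$. Fix such an $x$ that is also a Lebesgue point of $f$, and work along this sequence. Fix $\varepsilon>0$ and let $S=\{|f-f(x)|>\varepsilon\}$.

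**A covering of $S$.** Let $f_\ell(z)$ be the mean of $f$ over $\Sigma(z,\ell)$. For small $r$, we have $|f_r(z)-f(x)|\le\varepsilon/2$ for every $z\in\Sigma(x,r)$. If $z\in S\cap\Sigma(x,r)$ is a Lebesgue point, then Jensen's inequality gives
$$\frac\varepsilon2<\sum_{\ell\le r}|f_{\ell/2}(z)-f_\ell(z)|\le C\sum_{\ell\le r}\Big(\ell^{-d}\int_{\Sigma(z,\ell)}e_\ell\,d\sigma\Big)^{1/p}.$$
Hence, for some $\ell\le r$,
$$\int_{\Sigma(z,\ell)}e_\ell\,d\sigma\ge c\,\kappa_\ell\,\ell^d,\qquad c=c(\varepsilon,p,\Omega)>0.\tag{4.1}$$
Choose disjoint balls $B(z_i,\ell_i)$ of this kind such that the balls $B(z_i,5\ell_i)$ cover almost all of $S\cap\Sigma(x,r)$. Multiplying (4.1) by $\kappa_\ell\ell^{-\alpha}$ and summing gives
$$\sum_i\ell_i^{d-\alpha}\min(\ell_i/\tau,\tau/\ell_i)^{1/3}\le Cr^dV.$$
Since $\alpha\ge1/3$, it follows that
$$\sum_{\ell_i\le\tau}\ell_i^d\le C\tau^\alpha r^dV=o(r^{d+2}),\qquad\sum_{\ell_i>\tau}\ell_i^{d-\alpha-1/3}\le C\tau^{-1/3}r^dV.\tag{4.2}$$

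Call the finitely many balls with $\ell_i>\tau$ *large*. By the first estimate in (4.2), it remains to find $\zeta_r$ that equals $1$ on $B(z_i,5\ell_i)$ for every large ball and satisfies the first condition in (3.1).

**Case $d=1$.** Here $d-\alpha-1/3=0$. By (4.2), the number of large balls is at most $CV$, which tends to zero. So eventually there are none, and we take $\zeta_r=0$.

**Case $d\ge3$.** By (4.2),
$$\sum_{\ell_i>\tau}\ell_i^{d-2}\le C\tau^{-1}r^dV=Cr^{d-2}V.$$
For each large ball take a $1/\ell_i$-Lipschitz cutoff equal to $1$ on $B(z_i,5\ell_i)$ and to $0$ outside $B(z_i,6\ell_i)$. Let $\zeta_r$ be their maximum. Since $\ell_i\le r$,
$$\int(\zeta_r+r^2|\nabla\zeta_r|^2)\,d\sigma\le Cr^2\sum_{\ell_i>\tau}\ell_i^{d-2}=o(r^d).$$

**Case $d=2$.** Now (4.2) gives $\sum_{\ell_i>\tau}(\ell_i/\tau)^{2/3}\le C/\delta$. So there are at most $C/\delta$ large balls, and for small $r$ each satisfies
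$$5\ell_i\le Cr^2\delta^{-1/2}\le r^{5/3}.$$
Take the logarithmic cutoff equal to $1$ on $B(z_i,r^{5/3})$ and to $0$ outside $B(z_i,r^{4/3})$. Its Dirichlet energy on $\partial\Omega$ is at most $C/\log(1/r)=C\delta^2$. The maximum $\zeta_r$ of these cutoffs satisfies
$$\int(\zeta_r+r^2|\nabla\zeta_r|^2)\,d\sigma\le C\delta^{-1}(r^{8/3}+\delta^2r^2)=o(r^2).\qquad∎$$

## 5. Necessity in Theorem B

As in [ST], the unsolvable datum is supported on a nowhere dense set of positive measure. We obtain this set by perforating $\mathbb R^d$ at all scales. The sizes of the holes are dictated by capacity, as in the homogenization of perforated domains [CM].

Let $\Phi(t)=t^2$ for $0\le t\le1$, and $\Phi(t)=2t-1$ for $t\ge1$. This function is convex, and
$$\Phi(|\xi|)=\sup_{|b|\le1}\big(2b\cdot\xi-|b|^2\big).\tag{5.1}$$

### 5.1. The perforated set

Fix a dyadic number $M\ge1$. Put $\tau_k=4^{-k}$. Let $a_k=k^2$ if $d=2$, and $a_k=1$ otherwise. Define hole sizes $\rho_k$ and cell sizes $L_k$ as follows.

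- If $d=1$, let $\rho_k=8^{-k}$ and $L_k=2^{-k}/M$.
- If $d\ge2$, let $\rho_k=4^{-k}$, and let $L_k$ be the largest dyadic number with $L_k^d\le\rho_k^{d-1}/(Ma_k)$.

Then
$$\beta_k:=(\rho_k/L_k)^d\le2^dMa_k\rho_k^\alpha.\tag{5.2}$$
Choose $k_0$ so that $\rho_k\le\tau_k\le L_k\le1$ for $k\ge k_0$, and $3^d\sum_{k\ge k_0}\beta_k\le1/4$. From now on $k\ge k_0$.

Let $s_k=\sum\ell^{1-d/2}$, the sum being over dyadic $\ell\in[\rho_k,L_k]$. Then $s_k^2\le CL_k$ if $d=1$, and $s_k^2\le Ca_k\rho_k^{2-d}$ if $d\ge2$. Also $s_k^2\ge L_k^{2-d}$. In all cases, with $C=C(d)$,
$$M\tau_kL_k^d\le\rho_k^d,\qquad ML_k^2\le Ms_k^2L_k^d\le C\tau_k.\tag{5.3}$$

In each dyadic cube $Q$ of side $L_k$, let $Q'$ be the open dyadic subcube of side $\rho_k$ at its lower corner. Let $G_k$ be the union of these holes, and define the closed set
$$K=\mathbb R^d\setminus\bigcup_kG_k.$$

**Lemma 6.** *There is $c_d>0$, depending only on $d$, such that every compactly supported Lipschitz function $h$ with $0\le h\le\tau_{k_0}$ satisfies*
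$$c_dM\int h\le\int\Phi(|\nabla h|)+|\{h>0\}\setminus K|.$$

*Proof.* For a hole $Q'$ of generation $k$, put $Q''=Q'\setminus\bigcup_{j>k}G_j$. For $j>k$, the cube $Q'$ is either a union of generation $j$ cells, up to a null set, or is contained in one such cell. Hence
$$|Q'\cap G_j|\le\max\big(\beta_j,(\rho_j/\rho_k)^d\big)|Q'|.$$
These fractions sum to at most $1/4+1/7$, so $|Q''|\ge\rho_k^d/2$. The sets $Q''$, over all cells of all generations, are pairwise disjoint and lie outside $K$.

Put $h_k=(h-\tau_k)_+\wedge\tau_k$. Fix a cell $Q$ of generation $k$, write $\tau,\rho,L$ for its parameters, and let $\mathcal E=\int_Q\Phi(|\nabla h_k|)$. We claim that
$$cM\tau\,|Q\cap\{h\ge2\tau\}|\le\mathcal E+|Q''\cap\{h>0\}|,\qquad c=c(d)>0.\tag{5.4}$$
If the right side is at least $\rho^d/4$, this follows from (5.3). Otherwise $\mathcal E\le\rho^d$, and $h$ vanishes on at least a quarter of $Q'$. Then the mean of $h_k$ over $Q'$ is at most $3\tau/4$. Let $\bar h$ be the mean of $h_k$ over $Q$.

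Suppose first that $\bar h\ge7\tau/8$. For dyadic $\ell\in[\rho,L]$, let $Q_\ell$ be the dyadic cube of side $\ell$ containing $Q'$. By Jensen's inequality and $\mathcal E\le\ell^d$, the mean of $|\nabla h_k|$ over $Q_\ell$ is at most $(\mathcal E/\ell^d)^{1/2}$. Applying the Poincaré inequality along this chain of cubes gives $\tau/8\le Cs_k\mathcal E^{1/2}$. By (5.3), $\mathcal E\ge cM\tau L^d$, which proves (5.4).

Suppose instead that $\bar h<7\tau/8$. We have the pointwise estimate
$$|h_k(y)-\bar h|\le C\int_Q|\nabla h_k(y')|\,|y-y'|^{1-d}\,dy',$$
whose kernel has mass at most $CL$. Jensen's inequality and Fubini's theorem give
$$\int_Q\Phi\Big(\frac{|h_k-\bar h|}{CL}\Big)\le C\mathcal E.$$
On $\{h\ge2\tau\}$ we have $h_k-\bar h\ge\tau/8$. Since $\tau\le L$, the integrand there is at least $c\tau^2/L^2$, which is at least $cM\tau$ by (5.3). This again proves (5.4).

Finally, sum (5.4) over all cells and generations. The sets $\{\tau_k<h<2\tau_k\}$ are disjoint, and $h\le8\sum_k\tau_k\chi_{\{h\ge2\tau_k\}}$. The lemma follows. ∎

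The lemma also holds for every translate of $K$.

### 5.2. Data supported over $K$ are unsolvable

Fix a boundary chart in which $\Omega=\{t>\psi(y)\}$ near $0$, with $\psi(0)=0$ and $|\nabla\psi|\le1/2$. Extend the inner normal vertically:
$$N(y,t)=\frac{(-\nabla\psi(y),1)}{\sqrt{1+|\nabla\psi(y)|^2}}.$$
This field is Lipschitz and $N_n\ge3/4$. Put $\Lambda=\|\operatorname{div}N\|_\infty$.

Choose $M$ with $c_dM>22\Lambda$, and construct $K$ as above. Then choose $R$ so small that $2R\le\tau_{k_0}$ and the closure of the cylinder $\mathcal C=\{|y|<R,\ |t|<R\}$ lies in the chart.

**Lemma 7.** *Let $f\ge0$ be integrable and not a.e. zero. Suppose $f$ vanishes outside the graph of $\psi$ over $K\cap\{|y|\le R/2\}$. Then $f$ is unsolvable. The same holds with any translate of $K$.*

*Proof.* Suppose $u$ is a solution. On a $C^1$ domain, $f$ has extensions of variation at most $(1+\varepsilon)\|f\|_1$ for every $\varepsilon>0$ [Gi, Theorem 2.16 and Remark 2.17]. Hence $\|Du\|(\Omega)\le\int f\,d\sigma$.

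By the coarea formula there is a level $\lambda>0$ such that $F=\{f>\lambda\}$ and $W_0=\{u>\lambda\}$ satisfy
$$\sigma(F)>0,\qquad T\chi_{W_0}=\chi_F,\qquad P(W_0,\Omega)\le\sigma(F).$$
Put $W=W_0\cap\mathcal C$. It has the same trace as $W_0$. Intersecting with a convex set does not increase perimeter in $\mathbb R^n$, so $P(W,\Omega)\le\sigma(F)$.

Let $\nu$ be the outer normal of $W$, and let $\Gamma=\partial^*W\cap\Omega$. Up to a null set, the rest of $\partial^*W$ is $F$, where $\nu=-N$. Let $h(y)$ be the length of the vertical slice of $W$ over $y$. Then $0\le h\le\tau_{k_0}$. By the divergence theorem,
$$\mathcal X:=\int_\Gamma|\nu-N|^2=2\Big(P(W,\Omega)-\sigma(F)-\int_W\operatorname{div}N\Big)\le2\Lambda\int h.\tag{5.5}$$
We now bound both terms on the right in Lemma 6 by $\mathcal X$. We use the elementary inequality
$$\nu_n+|\nu-N|^2\ge\tfrac34-|\nu-N|+|\nu-N|^2\ge\tfrac12.\tag{5.6}$$

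**The gradient term.** Let $b\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $|b|\le1$. The field $Y=(b,b\cdot\nabla\psi)$ satisfies $Y\cdot N=0$, $|Y|\le2|b|$ and $\operatorname{div}Y=\operatorname{div}b$. Using (5.6),
$$\begin{aligned}2\int h\operatorname{div}b=2\int_\Gamma Y\cdot(\nu-N)&\le\frac12\int_\Gamma|b|^2+8\mathcal X\\&\le\int_\Gamma|b|^2\nu_n+9\mathcal X.\end{aligned}$$
The field $|b(y)|^2e_n$ is divergence free, so
$$\int_\Gamma|b|^2\nu_n=\int_F|b|^2N_n\,d\sigma\le\int_{\mathbb R^d}|b|^2.$$
Thus $2\int h\operatorname{div}b-\int|b|^2\le9\mathcal X$. Mollifying $b$ does not increase its $L^2$ or $L^\infty$ norm, so the same inequality holds for the mollifications $h_\varepsilon$ of $h$. By (5.1),
$$\int\Phi(|\nabla h_\varepsilon|)\le9\mathcal X.$$

**The measure term.** For a.e. $y$ with $h(y)>0$, the vertical slice of $W$ has a lower endpoint. Since $F$ lies over $K$, the slicing theorem for $BV$ functions [AFP, §3.11] and (5.6) give
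$$|\{h>0\}\setminus K|\le\int_\Gamma(\nu_n)_-\le2\mathcal X.$$

Apply Lemma 6 to $(h_\varepsilon-\delta)_+$, and let first $\varepsilon\to0$ and then $\delta\to0$. With (5.5), we obtain
$$c_dM\int h\le11\mathcal X\le22\Lambda\int h.$$
By the choice of $M$, $|W|=\int h=0$. This contradicts $T\chi_W=\chi_F$ and $\sigma(F)>0$. ∎

### 5.3. A datum of critical regularity

Put
$$g_k(y)=\min\big(1,\operatorname{dist}(y,G_k)/\rho_k\big),\qquad g=\inf_kg_k.$$
Then $g$ vanishes outside $K$. The set $\{g_k<1\}$ has measure at most $3^d\beta_k$ in each unit cube, so $\{g=1\}$ has positive measure. Translate $g$ and $K$ together so that $0$ is a density point of $\{g=1\}$.

Choose $0\le\varphi\in C_c^\infty(\{|y|<R/2\})$ with $\varphi(0)>0$. Define $f(y,\psi(y))=\varphi(y)g(y)$, and let $f=0$ on the rest of $\partial\Omega$. This function is bounded, and it is unsolvable by Lemma 7.

Each $g_k$ is $1/\rho_k$-Lipschitz, and
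$$|g(y)-g(y')|^p\le\sum_k|g_k(y)-g_k(y')|^p.$$
By (5.2), it follows that for every $p\ge1$,
$$I_p(f,\ell)\le C\ell^p+C\sum_ka_k\rho_k^\alpha\min(1,\ell/\rho_k)^p.$$

In all cases the right side is $O(\ell^\alpha\log^3(1/\ell))$. Hence $f\in B^s_{p,q}$ whenever $sp<\alpha$.

If $d\ne2$ and $sp=\alpha$, then $a_k=1$ and $p>\alpha$, because $s<1$. The right side is then $O(\ell^\alpha)$, so $f\in B^s_{p,\infty}$.

These are exactly the spaces excluded in Theorem B, which completes its proof. ∎

## References

[A] L. Ambrosio, Fine properties of sets of finite perimeter in doubling metric measure spaces, *Set-Valued Anal.* 10 (2002).

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[CM] D. Cioranescu, F. Murat, A strange term coming from nowhere, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.

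[DS] M. Dos Santos, Characteristic functions on the boundary of a planar domain need not be traces of least gradient functions, arXiv:1510.05081.

[Gi] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.

[G1] W. Górny, Planar least gradient problem: existence, regularity and anisotropic case, *Calc. Var. Partial Differential Equations* 57 (2018).

[G2] W. Górny, Existence of minimisers in the least gradient problem for general boundary data, *Indiana Univ. Math. J.* 70 (2021).

[HK] J. Heinonen, P. Koskela, Quasiconformal maps in metric spaces with controlled geometry, *Acta Math.* 181 (1998).

[KKST] J. Kinnunen, R. Korte, N. Shanmugalingam, H. Tuominen, Pointwise properties of functions of bounded variation in metric spaces, *Rev. Mat. Complut.* 27 (2014).

[K] J. Kline, Non-locality, non-linearity, and existence of solutions to the Dirichlet problem for least gradient functions in metric measure spaces, arXiv:2201.02829.

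[LMSS] P. Lahti, L. Malý, N. Shanmugalingam, G. Speight, Domains in metric measure spaces with boundary of positive mean curvature, and the Dirichlet problem for functions of least gradient, *J. Geom. Anal.* 29 (2019).

[LS] P. Lahti, N. Shanmugalingam, Trace theorems for functions of bounded variation in metric spaces, *J. Funct. Anal.* 274 (2018).

[MSS] L. Malý, N. Shanmugalingam, M. Snipes, Trace and extension theorems for functions of bounded variation, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 18 (2018).

[MRS] J. M. Mazón, J. D. Rossi, S. Segura de León, Functions of least gradient and 1-harmonic functions, *Indiana Univ. Math. J.* 63 (2014).

[Me] D. Meyer, On the attainment of boundary data in variational problems with linear growth, arXiv:2510.01515.

[Mi] M. Miranda Jr., Functions of bounded variation on "good" metric spaces, *J. Math. Pures Appl.* 82 (2003).

[ST] G. Spradlin, A. Tamasan, Not all traces on the circle come from functions of least gradient in the disk, *Indiana Univ. Math. J.* 63 (2014).

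[SWZ] P. Sternberg, G. Williams, W. P. Ziemer, Existence, uniqueness, and regularity for functions of least gradient, *J. Reine Angew. Math.* 430 (1992).
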